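# Confinement threshold and sharp rates for kinetic Fokker-Planck equations with fat tails and no factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the kinetic Fokker-Planck equation with Newtonian transport, a potential growing like $|x|^\alpha$ and a local equilibrium decaying like $|v|^{-d-\gamma}$. Stationary states are then neither factorized nor explicit. For $\alpha\ne2/3$, we prove that one exists if and only if $\alpha>2/3$ or $\gamma>4-3\alpha$. We also find the exact algebraic exponents of its tail and of the convergence in $\mathrm L^1$ and $\mathrm L^2$. This is done for all these parameters if $d\ge3$, and outside the range $2/3<\alpha<1$ if $d\le2$. Upper bounds come from Lyapunov functions and lower bounds from long excursions of the underlying diffusion.

## 1. Introduction and main results

The large-time theory of linear kinetic equations aims at a classification. Given the growth of the potential and the tail of the local equilibrium, one wants to know whether solutions converge, and how fast. For Fokker-Planck collision operators, this programme is pursued in [1, 2, 4] by $\mathrm L^2$ hypocoercivity methods (see [9]) under a *factorization* assumption: the transport operator is adapted to the local equilibrium, so that an explicit product is stationary. With Newton's transport operator, this happens only for Maxwellians. In all other cases, the existence of a stationary state is part of the problem [3, 7].

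We treat algebraically decaying local equilibria without factorization. Let $\langle\cdot\rangle=\sqrt{1+|\cdot|^2}$, $\alpha>0$, $\gamma>0$, $\nu=d+\gamma$, and
$$\phi(x)=\langle x\rangle^\alpha/\alpha,\qquad\psi(v)=\nu\ln\langle v\rangle,\qquad E(x,v)=\tfrac12|v|^2+\phi(x).$$
On $\mathbb R^d\times\mathbb R^d$, we consider
$$\partial_tf+\mathsf Tf=\mathsf Lf,\qquad\mathsf T=v\cdot\nabla_x-\nabla\phi\cdot\nabla_v,\qquad\mathsf Lf=\nabla_v\cdot(\nabla_vf+f\,\nabla\psi).\tag{1.1}$$
This friction law is used to model laser-cooled atoms [8]. Initial data $f_0$ and stationary states $f_\star$ are probability densities. The closest known result is due to Bouin and Ziviani.

**Proposition 1.1** ([3]). *If $\alpha>1$, there is a unique stationary state, and $E^sf_\star\in\mathrm L^1$ for $s<\gamma/2$. If $1<k<1+\gamma/2$, then $\|f(t)-f_\star\|_{\mathrm L^1}\lesssim t^{-k}\|f_0-f_\star\|_{\mathrm L^1(E^k)}$.*

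The range $\alpha\le1$ is left open in [3]. So is the tail of $f_\star$, for which the moment threshold $\gamma/2$ is suggested. Our first result shows that confinement can fail, although $e^{-\phi}$ and $e^{-\psi}$ are both integrable.

**Theorem 1.2.** *Let $d\ge1$, $\gamma>0$ and $\alpha>0$, $\alpha\ne2/3$. Equation (1.1) has a stationary state if and only if*
$$\alpha>2/3\qquad\text{or}\qquad\gamma>4-3\alpha.$$
*In that case it is unique, smooth and positive, and solutions with finite moments of all orders converge to it in $\mathrm L^1$ at least at an algebraic rate. Otherwise, the time average of the mass in any compact set tends to $0$.*

To state the rates, set
$$\sigma=\frac{2+\gamma}3,\qquad\kappa=\frac{3\alpha}2-1,\qquad k_\star=1+\gamma\Big(\frac12+\frac1\alpha\Big),$$
$$q=\alpha k_\star+(d-2)\kappa,\qquad\theta=\min\{(1-\alpha)(2+\gamma),\,2-\alpha\},$$
and define a size function $\mathsf N$ and two exponents as follows.

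| Range | $\mathsf N(x,v)$ | $\xi$ | $\zeta$ |
|---|---|---|---|
| $\alpha<2/3$ | $\langle x\rangle+\lvert v\rvert^3$ | $\sigma+\alpha-2$ | $\dfrac{\sigma}{2-\alpha}-1$ |
| $2/3<\alpha<1$ | $E^{1/\alpha}$ | $\min\{\alpha(k_\star-1),\,q-\theta\}$ | $\min\{k_\star,\,q/\theta\}-1$ |
| $\alpha\ge1$ | $E^{1/\alpha}$ | $\alpha(k_\star-1)$ | $k_\star-1$ |

**Theorem 1.3.** *Assume that $\alpha\ne2/3$ and that $f_\star$ exists. If $2/3<\alpha<1$, assume also that $d\ge3$. Then, for every $f_0$ with finite moments of all orders,*
$$\iint_{\mathsf N\ge R}f_\star\,\mathrm dx\,\mathrm dv=R^{-\xi+o(1)}\quad(R\to\infty),\qquad\|f(t)-f_\star\|_{\mathrm L^1}=t^{-\zeta+o(1)}\quad(t\to\infty).$$

The same exponent governs the Hilbert norm used in [1]. Let $\mathrm d\mu_\star=f_\star^{-1}\mathrm dx\,\mathrm dv$.

**Corollary 1.4.** *If moreover $f_0\in\mathrm L^2(\mathsf N^s\mathrm d\mu_\star)$ for all $s$, then $\|f(t)-f_\star\|^2_{\mathrm L^2(\mathrm d\mu_\star)}=t^{-\zeta+o(1)}$.*

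For $\alpha\ge1$, the threshold for energy moments is therefore $\gamma/2+\gamma/\alpha$, and a stronger confinement gives a slower convergence. For $d=1$ and $\alpha=2$, this agrees with the formal computation of [8]. Two questions are not settled here: the scale-invariant case $\alpha=2/3$, and the optimal rate when $d\le2$ and $2/3<\alpha<1$.

Three mechanisms explain the table. In each of them, a particle reaches the size $R$ with probability $R^{-q'}$ and stays there for a time $R^{\theta'}$. This gives the exponents $q'-\theta'$ and $q'/\theta'-1$.

1. *Long flights.* If $\alpha<2/3$, fast particles hardly feel the force, and they jump to distance $R$ at rate $R^{-\sigma}$. Drifting back takes a time $R^{2-\alpha}$. For $\gamma<4$, $\sigma$ is the index of the fractional diffusion limit without potential [12, 16], and $\sigma>2-\alpha$ is the condition of [15] for the fractional Fokker-Planck equation.
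2. *Orbits.* If $\alpha>2/3$, fast particles oscillate many times before their energy changes. The virial theorem gives $(q',\theta')=(\alpha k_\star,\alpha)$.
3. *Capture.* If $2/3<\alpha<1$, friction can stop a particle at the turning point of an almost radial orbit. The particle then drifts back, or runs away as in Dreicer's mechanism [11]. This gives $(q',\theta')=(q,\theta)$.

Section 2 contains the general tools. Section 3 covers $\alpha<2/3$. Sections 4 and 5 give the upper and lower bounds for $\alpha>2/3$. We write $\mathsf a\lesssim\mathsf b$ for $\mathsf a\le C\,\mathsf b$ and $\mathsf a\asymp\mathsf b$ for a two-sided bound. Constants $c,C>0$ may change from line to line. Throughout, $\eta$ is a smooth non-increasing cut-off, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

## 2. Lyapunov functions and excursions

### 2.1. Basic observations

The solution of (1.1) is the law of the diffusion $Z=(X,V)$ given by
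$$\mathrm dX=V\mathrm dt,\qquad\mathrm dV=-\nabla\phi(X)\,\mathrm dt-\nabla\psi(V)\,\mathrm dt+\sqrt2\,\mathrm dW.$$
Its generator is $\mathcal L^*=\mathsf T+\mathsf L^*$, with $\mathsf L^*=\Delta_v-\nu\langle v\rangle^{-2}v\cdot\nabla_v$. Direct computations give
$$\mathcal L^*E=-\gamma+\nu\langle v\rangle^{-2},\qquad\mathsf L^*\langle v\rangle^p=p\,\langle v\rangle^{p-4}\big(d+(p-2-\gamma)|v|^2\big).\tag{2.1}$$
If $\gamma\ge1$ and $(d,\gamma)\ne(1,1)$, the corrector of the diffusion limit (see [18]) is explicit:
$$\chi(v)=\frac{(3+|v|^2)\,v}{3\gamma+d-4},\qquad\mathsf L^*\chi=-v,\qquad D\chi\asymp\langle v\rangle^2\,\mathrm{Id}.\tag{2.2}$$

The following facts are standard; see [17]. The process does not explode, since $\mathcal L^*E\le d$. It has smooth transition densities, by Hörmander's theorem. It charges every open set at every positive time, by controllability and the support theorem. Hence compact sets satisfy Doeblin's condition, exit times from bounded sets are finite, and there is at most one invariant probability measure $\pi$. Its density $f_\star$ is smooth, and positive by Bony's maximum principle [5].

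### 2.2. Abstract results

Let $\tau_B$ be the hitting time of a closed ball $B$. We call $m\in\mathrm C^2$ a *Lyapunov function of order* $p>1$ if $m\ge1$, $m\to\infty$ at infinity, and
$$\mathcal L^*m\le C\,\mathbf 1_B-c\,m^{1-1/p}$$
for some $B$. We use the subgeometric Harris theorem in the following form.

**Proposition 2.1** ([10, 14]). *If such an $m$ exists, then $f_\star$ exists, $\mathbf E_z\tau_B^p\lesssim m(z)$, and*
$$\|f(t)-f_\star\|_{\mathrm L^1}\lesssim(1+t)^{1-p}\,\|f_0\|_{\mathrm L^1(m)}.$$

Dynkin's formula and Fatou's lemma also give
$$\mathbf E_zm(Z_t)\le m(z)+Ct,\qquad\mathcal L^*m\in\mathrm L^1(\pi).\tag{2.3}$$

For the lower bounds, we say that the *excursion property* $\mathrm X(q',\theta')$ holds if, for every ball $B$, there are $c>0$ and a non-empty open set $O$ with the following property. For all large $R$ and all starting points in $O$, with probability at least $cR^{-q'}$, the process spends a time at least $cR^{\theta'}$ in $\{\mathsf N\ge cR\}$ before $\tau_B$. The next two lemmas follow ideas of [6, 13].

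**Lemma 2.2.** *Let $w\in\mathrm C^2$ be unbounded from above, with $w\lesssim\mathsf N^{q'}$ and $\mathcal L^*w\ge0$ on some set $\{w>w_0\}$. For every ball $B$, there is a non-empty open set from which $Z$ reaches $\{\mathsf N=R\}$ before $B$ with probability $\gtrsim R^{-q'}$, for large $R$.*

*Proof.* Take $w_0>\max\{0,\sup_Bw\}$ and start in a bounded open subset of $\{w>w_0+1\}$. Stop the submartingale $w(Z)-w_0$ when $Z$ leaves $\{w>w_0,\ \mathsf N<R\}$. ∎

**Lemma 2.3.** *If $\pi$ exists and $\mathrm X(q',\theta')$ holds, then $\pi(\mathsf N\ge R)\gtrsim R^{\theta'-q'}$ and $\mathbf P_\pi(\tau_B>n)\gtrsim n^{1-q'/\theta'}$ for large $R$ and $n$.*

*Proof.* Let $A=\{\mathsf N\ge cR\}$ and $g(z)=\mathbf E_z\int_0^{\tau_B\wedge n}\mathbf 1_A(Z_t)\,\mathrm dt$. The Markov property gives
$$g(z)\le\mathbf E_z\int_0^1\mathbf 1_A(Z_t)\,\mathrm dt+\mathbf E_z[g(Z_1);\tau_B>1].$$
Integrating against $\pi$, we get $\pi(A)\ge\mathbf E_\pi[g(Z_1);\tau_B\le1]$. Since $\mathbf P_\pi(Z_0\in B,Z_1\in O)>0$, the first claim follows as $n\to\infty$.

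With $g_n(z)=\mathbf P_z(\tau_B>n)$, we have in the same way
$$\pi(g_n)-\pi(g_{n+1})=\mathbf E_\pi[g_n(Z_1);\tau_B\le1]\gtrsim\inf_Og_n\gtrsim n^{-q'/\theta'}.$$
Summing from $n$ to $2n$ proves the second claim. ∎

### 2.3. Slow particles far from the origin

**Lemma 2.4.** *Let $\alpha<1$, $\alpha\ne2/3$ and $K\ge1$. There is $\delta_0\in(0,1)$ with the following property. Suppose that $R=|x|$ is large and that*
$$r\ge2,\qquad r^3\le\delta_0R,\qquad rR^{\alpha-1}\le K,\qquad|v|\le r/2.$$
*Then, with probability at least $\delta_0$, the process started at $(x,v)$ satisfies $|X_t|\ge R/2$ for all $t\le t_0:=\delta_0\min\{r^{2+\gamma},R^{2-\alpha}\}$.*

*Proof.* Let $T$ be the minimum of $t_0$ and of the first time when $|V|=r$ or $|X-x|=R/2$. Up to time $T$ we have $|\nabla\phi|\le\bar F:=2R^{\alpha-1}$. The constants below depend on $K$ but not on $\delta_0$.

**Step 1.** *Velocities.* Set $\mathfrak m(s)=s^{d-1}\langle s\rangle^{-\nu}e^{\bar Fs}$ on $[0,r]$, where the exponential factor is bounded. If $g'\ge0$, then $\mathcal L^*g(|v|)\le(\mathfrak mg')'/\mathfrak m$.

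Take $g(0)=0$ and $g'=\mathfrak m^{-1}\int_0^s\mathfrak m\asymp s\langle s\rangle^\gamma$. Then $\mathcal L^*g\le1$, so that
$$\mathbf P(|V_T|=r)\le\frac{g(r/2)+t_0}{g(r)}\le1-c+C\delta_0.\tag{2.4}$$

For $i>0$, let $J_i$ be the mean of $\langle s\rangle^i$ on $[0,r]$ for the weight $\mathfrak m$. Define $g_i$ by $g_i(0)=0$ and
$$g_i'=\mathfrak m^{-1}\int_0^s\mathfrak m\,(J_i-\langle\cdot\rangle^i)=\mathfrak m^{-1}\int_s^r\mathfrak m\,(\langle\cdot\rangle^i-J_i).$$
Then $0\le g_i'\lesssim r^is$ and $\mathcal L^*g_i\le J_i-\langle v\rangle^i$. Hence
$$I_i:=\mathbf E\int_0^T\langle V\rangle^i\,\mathrm dt\lesssim r^{i+2}+t_0\int_1^rs^{i-1-\gamma}\,\mathrm ds.$$
In particular $I_i\lesssim r^{i+2}$ if $i>\gamma$.

**Step 2.** *Positions.* We claim that $\mathbf E|X_T-x|\le(C\delta_0+o(1))R$. With (2.4) and Markov's inequality, this proves the lemma for $\delta_0$ small.

If $\gamma<1$, the claim follows from $I_1\lesssim r^3$. When (2.2) applies, Itô's formula for $X+\chi(V)$ gives
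$$\mathbf E|X_T-x|\lesssim r^3+\bar FI_2+I_4^{1/2}.$$
We have $I_4\lesssim r^6+R^{2-\alpha}\ln R$. If $\gamma>2$, then $\bar FI_2\lesssim r^3+\bar Ft_0\lesssim\delta_0R$. If $\gamma\le2$, then
$$\bar FI_2\lesssim R\,(r^3/R)\,(rR^{\alpha-1})\ln r=o(R).$$
Indeed, both brackets are bounded, and one of them is bounded by a negative power of $R$ because $\alpha\ne2/3$.

If $d=\gamma=1$, use instead $\chi(v)=\int_0^v\langle s\rangle^2\ln(2r/\langle s\rangle)\,\mathrm ds$. It satisfies $\mathsf L^*\chi=-v$ and $|\chi'|\lesssim r^{1/2}\langle v\rangle^{3/2}$. The same argument gives the bound $r^3+\bar Fr^{1/2}I_{3/2}+(rI_3)^{1/2}\lesssim r^3$. ∎

## 3. Long flights when $\alpha<2/3$

Here $\kappa<0$. We keep the potential energy only for fast particles, by setting
$$\widetilde E=\tfrac12\langle v\rangle^2+\phi(x)\,\eta\big(\langle x\rangle/\langle v\rangle^3\big)\asymp\langle v\rangle^2.$$
The derivatives of order $i\ge0$ in $v$ of the second term are $O(\langle v\rangle^{3\alpha-i})$. Moreover,
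$$\mathsf T\widetilde E=-(1-\eta)\,v\cdot\nabla\phi+\phi\,\mathsf T\eta=O(\langle v\rangle^{3\alpha-2}),$$
because $\langle x\rangle\ge\langle v\rangle^3$ where $\eta\ne1$. Thus, for $a>0$ and uniformly in $x$,
$$\mathcal L^*\widetilde E^a=a\,\widetilde E^{a-1}\big(2a-2-\gamma+O(\widetilde E^\kappa)\big).\tag{3.1}$$

### 3.1. A Lyapunov function

**Proposition 3.1.** *If $2-\alpha<s<\sigma$, there is $m\asymp\mathsf N^s$ such that $\mathcal L^*m\le C-c\,\mathsf N^{s+\alpha-2}$. A multiple of $m$ is a Lyapunov function of order $s/(2-\alpha)$.*

*Proof.* The assumption implies $\gamma>2$, so (2.2) applies. Let $y=\langle v\rangle^3/\langle x\rangle$ and $\Phi=\langle x\rangle^s$. Note that $|\nabla\phi|\langle v\rangle\le y^{1/3}$. Since $\nabla\Phi$ and $\nabla\phi$ have the same direction, for $|x|\ge1$ we have
$$\mathcal L^*(\Phi+\nabla\Phi\cdot\chi)=v\cdot D^2\Phi\,\chi-\nabla\Phi\cdot D\chi\,\nabla\phi\le C\,\Phi\,y^2\langle v\rangle^{-2}-c\,\langle x\rangle^{s+\alpha-2}.$$
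With $s'=\min\{s,2\}$, we have $3s'<2+\gamma$, and (2.1) gives
$$\mathcal L^*(\Phi y^{s'})\le\Phi\,y^{s'}\langle v\rangle^{-2}\big(-c+Cy+Cy^{1/3}\big)+C\langle x\rangle^{s-s'}.$$
Set $P=\Phi+\nabla\Phi\cdot\chi+M_1\Phi y^{s'}$, with $M_1$ large. For $y_0$ small, $P\asymp\Phi$ on $\{y\le2y_0\}$. Since $s'>2-\alpha$, we also have $\mathcal L^*P\le C-c\langle x\rangle^{s+\alpha-2}$ there. Define
$$m=\eta(y/y_0)\,P+M_2\,\widetilde E^{3s/2}.$$
On $\{y_0\le y\le2y_0\}$, the first term contributes $O(\langle v\rangle^{3s-2})$ to $\mathcal L^*m$. By (3.1), $\mathcal L^*\widetilde E^{3s/2}\le C-c\langle v\rangle^{3s-2}$. Taking $M_2$ large concludes the proof, because $\langle v\rangle^{3s-2}\gtrsim\mathsf N^{s+\alpha-2}$ on $\{y\ge y_0\}$. ∎

### 3.2. Excursions

**Proposition 3.2.** *For every $\gamma>0$, the property $\mathrm X(\sigma,\min\{\sigma,2-\alpha\})$ holds.*

*Proof.* Let $a=1+\gamma/2$. By (3.1), $w=\widetilde E^a-\widetilde E^{a+\kappa/2}$ satisfies $\mathcal L^*w\ge0$ for large $\widetilde E$, and $w\lesssim\mathsf N^\sigma$. By Lemma 2.2, the process reaches a point $(x,v)$ with $\mathsf N=R$ with probability $\gtrsim R^{-\sigma}$.

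Fix a small $c_1>0$. If $|v|\le c_1R^{1/3}$, Lemma 2.4 with $K=1$ and $r=2c_1R^{1/3}$ concludes the proof.

Otherwise $r:=|v|\asymp R^{1/3}$. Let $t_1=Ar^2$, with $A$ a large constant, and let $T$ be the first time when $|V-v|=r/2$. Up to time $T$, $|\nabla\psi(V)|\le2\nu/r$. By Girsanov's theorem and Brownian scaling, with a probability bounded below independently of $R$,
$$\sup_{t\le t_1}\Big|\sqrt2\,W_t-\int_0^{t\wedge T}\nabla\psi(V_s)\,\mathrm ds\Big|\le r/4.$$
Up to time $T\wedge t_1$, the coordinate $X\cdot v/r$ increases at speed at least $r/2$ and remains $O(R)$. Therefore
$$\int_0^{T\wedge t_1}|\nabla\phi(X_t)|\,\mathrm dt\lesssim\frac1r\int_{-CR}^{CR}\langle y\rangle^{\alpha-1}\mathrm dy\lesssim\frac{R^\alpha}r=o(r).$$
On the above event we deduce that $T>t_1$, $|X_{t_1}|\ge Ar^3/2-R$ and $|V_{t_1}|\le3r/2$. For $A$ large, Lemma 2.4 applies at time $t_1$, with $3r$ in place of $r$. ∎

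## 4. Lyapunov functions when $\alpha>2/3$

All estimates in this section are stated for $E$ large, and $o(1)$ refers to $E\to\infty$. Functions are extended to low energies in any $\mathrm C^2$ way. Let $F>0$ be a smooth radial function of $x$, equal to $|\nabla\phi|$ for $|x|\ge1$. Set
$$e=x/|x|,\qquad\varepsilon=E^{-\kappa/\alpha}=E^{1/\alpha-3/2}.$$

### 4.1. The virial corrector

Define
$$H_k=E^k-\frac{2k(k-1)}{\alpha+2}\,E^{k-2}\,x\cdot v=E^k\big(1+O(\varepsilon)\big).$$
We have
$$\mathcal L^*E^k=kE^{k-1}\big(-\gamma+\nu\langle v\rangle^{-2}+(k-1)|v|^2/E\big),$$
$$\mathsf T(x\cdot v)=|v|^2-x\cdot\nabla\phi=\tfrac{\alpha+2}2|v|^2-\alpha E+o(E),$$
and $\mathsf L^*(E^{k-2}x\cdot v)=O(E^{k-2}|x|/\langle v\rangle)$. The terms in $|v|^2$ cancel, and we obtain
$$\mathcal L^*H_k=kE^{k-1}\Big(\frac{2\alpha}{\alpha+2}(k-k_\star)+O\Big(\frac1{\langle v\rangle^2}+\frac{|x|}{E\langle v\rangle}\Big)+o(1)\Big).\tag{4.1}$$

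### 4.2. The case $\alpha\ge1$

**Proposition 4.1.** *If $\alpha\ge1$, $k>1$ and $k\ne k_\star$, there is $m_k\asymp E^k$ with $(k-k_\star)\,\mathcal L^*m_k\gtrsim E^{k-1}$.*

*Proof.* Since $|x|\lesssim E$, (4.1) gives, for some $K$,
$$(k-k_\star)\,\mathcal L^*H_k\ge E^{k-1}(c-C\,\mathbf 1_{|v|\le K}).$$
Let $\Theta$ be a primitive of $\langle\min\{s,0\}\rangle^\nu/\cosh(s/4)$. It is bounded. For $|x|$ large we have $F\ge1/2$. With $s=e\cdot v$, it follows that
$$(\mathsf L^*-\nabla\phi\cdot\nabla_v)\,\Theta(s)=\Theta''-\big(F+\nu s\langle v\rangle^{-2}\big)\Theta'\le(\tfrac14-F)\,\Theta'\le-\tfrac F2\,\Theta'.$$
For $K'>K$, the function $g=\phi^{k-1}F^{-1}\Theta(e\cdot v)\,\eta(|v|/K')$ therefore satisfies
$$\mathcal L^*g\le E^{k-1}\big(-c\,\mathbf 1_{|v|\le K}+C/K'+o(1)\big),$$
with $c,C$ independent of $K'$. Take $m_k=H_k-M(k-k_\star)g$, with first $M$ and then $K'$ large. ∎

### 4.3. The case $2/3<\alpha<1$

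The force exceeds the friction above the speed $\nu/F$, which is now large. Set $u=F|v|$. On $\Omega=\{|v|^2\le\phi(x)\}$ we have
$$F|x|\asymp E,\qquad EF^2\asymp\varepsilon^{-2},\qquad|v|^2/E\asymp\varepsilon^2u^2,\qquad|v|/|x|\asymp u/E.\tag{4.2}$$
Outside $\Omega$ we have $u\gtrsim1/\varepsilon$. For a small $u_0$ and a large $K$, we distinguish the *trap*, the *annulus* and the *free zone*:
$$\mathcal T=\{u\le u_0\},\qquad\mathcal A=\{u_0\le u\le K\},\qquad\mathcal F=\{u\ge K\}.$$
We write $\eta_0=\eta(u/u_0)$ and fix a small $\delta>0$. On $\mathcal A$, for the explicit functions used below, a derivative in $v$ costs at most a factor $F$, and $v\cdot\nabla_x$ costs at most $1/E$. Hence $\mathcal L^*$ costs at most $F^2$ there.

#### 4.3.1. Estimates in the trap

Let $h=\nabla\phi\cdot\chi$ if $\gamma>1$. If $\gamma\le1$, let $h=-M_0F\langle v\rangle^{3+\delta}$, with $M_0$ large. For $j>0$, define
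$$P_j=\phi^j+j\phi^{j-1}h,\qquad D_j=\phi^j\,(F\langle v\rangle)^{2+\gamma+\delta}.$$

**Lemma 4.2.** *If $u_0$ is small, then on $\mathcal T$*
$$\mathcal L^*P_j\le-c\,E^{j-1}F^2,\qquad\mathcal L^*D_j\ge c\,E^jF^{2+\gamma+\delta}.$$

*Proof.* On $\mathcal T$ we have $F\langle v\rangle\le2u_0$, $\langle v\rangle^2=o(E)$ and $\langle v\rangle^3=o(|x|)$. If $\gamma>1$, (2.2) gives
$$\mathcal L^*P_j=j\phi^{j-1}\big(-\nabla\phi\cdot D\chi\,\nabla\phi+O(F\langle v\rangle^4/|x|)\big)\le-c\,E^{j-1}F^2\langle v\rangle^2.$$
Next, let $g=\phi^{i}F^{i'}\langle v\rangle^p$ with $p>2+\gamma$. By (2.1), $\mathsf L^*g\gtrsim g\langle v\rangle^{-2}$, whereas $|\mathsf Tg|\le g\langle v\rangle^{-2}(2pu_0+o(1))$. This proves the bound on $D_j$. If $\gamma\le1$, it also gives
$$\mathcal L^*P_j\le j\phi^{j-1}\big(F|v|-cM_0F\langle v\rangle^{1+\delta}\big),$$
which is enough. ∎

For $k>1$, set $m_k=\eta_0P_k+(1-\eta_0)H_k=E^k(1+o(1))$. On $\mathcal A$ we have $m_k-\phi^k=O(E^{k-1}F^{-2-\delta})$. On $\mathcal F$, the $O(\cdot)$ term of (4.1) is $O(1/u)$. For $k\ne k_\star$ and $K$ large, this gives
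$$\mathcal L^*m_k\le0\ \text{ on }\mathcal T,\qquad|\mathcal L^*m_k|\lesssim E^{k-1}F^{-\delta}\ \text{ on }\mathcal A,\qquad(k-k_\star)\mathcal L^*m_k\gtrsim E^{k-1}\ \text{ on }\mathcal F.\tag{4.3}$$

#### 4.3.2. The capture function

Particles heading for the trap have a bounded parabolic coordinate
$$\ell=F\,(|v|-e\cdot v).$$
On $\Omega$, with gradients taken in $v$,
$$|\nabla u|^2=F^2,\qquad|\nabla\ell|^2=2\,\nabla u\cdot\nabla\ell=2F^2\ell/u,\qquad\Delta u=\Delta\ell=(d-1)F^2/u.$$
The force term $-\nabla\phi\cdot\nabla_v$ sends $u$ to $F^2(\ell/u-1)$ and $\ell$ to $F^2\ell/u$. The operator $v\cdot\nabla_x$ multiplies $u$ and $\ell$ by $O(|v|/|x|)$. For constants $a,b>0$, the function $\omega=b\ln u+a\ell$ therefore satisfies
$$\mathcal L^*\omega-|\nabla_v\omega|^2=\frac{F^2}u\Big[a(d-1)-b+a(1-2a)\,\ell+O\Big((1+\ell)\Big(\frac1u+\frac{|v|^2}E\Big)\Big)\Big].\tag{4.4}$$

We also use the angular momentum $\Lambda=\big(|x|^2|v|^2-(x\cdot v)^2\big)^{1/2}$, which satisfies $\mathsf T\Lambda=0$, and the bounded variables
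$$\rho=\frac{|x|}{E^{1/\alpha}},\qquad y=\frac{x\cdot v}{\varepsilon E^2},\qquad\lambda=\frac\Lambda{\varepsilon E^2}.$$
Since $x\cdot\nabla\phi\le\alpha\phi$, they satisfy
$$\lambda^2+y^2=\rho^2|v|^2/E,\qquad\varepsilon E\,\mathsf Ty=\frac{|v|^2-x\cdot\nabla\phi}E\ge1-C\rho^2.\tag{4.5}$$

The next lemma is the main estimate. For $d\ge3$, it expresses that a typical orbit is captured with probability at most about $\varepsilon^{d-2}$.

**Lemma 4.3.** *Let $d\ge1$, and let $k',j>0$ satisfy $E^j=E^{k'}\varepsilon^{2-d+\delta}$. There is $Q\in\mathrm C^2$ such that, for $K$ large,*
$$-CE^{k'}\le Q\le C(E^j+E^{k'}),\qquad Q\asymp E^j\ \text{ on }\mathcal T\cup\mathcal A,$$
$$\mathcal L^*Q\le\begin{cases}-c\,E^{j-(\theta+\delta)/\alpha}&\text{on }\mathcal T,\\-c\,E^jF^2&\text{on }\mathcal A,\\ C\,E^{k'-1}-c\,Q/E&\text{on }\mathcal F.\end{cases}$$
*If $d\ge2$, then $|Q|\lesssim E^{k'}$ on $\{x\cdot v=0,\ |v|^2=\phi(x)\}$.*

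*Proof.* In Steps 1–3 we assume $d\ge2$. We set $b=(d-1-\delta)/2$, so that $E^j=E^{k'}\varepsilon^{1-2b}$, and $s=\sqrt{\lambda^2+\varepsilon}$.

**Step 1.** *The approach to the trap.* Choose $a<1/2$ with $a(d-1)>b$. By (4.4), there is $K_0$ such that $\mathcal L^*\omega-|\nabla_v\omega|^2\gtrsim F^2/u$ whenever $u\ge K_0$ and $|v|^2/E$ is small. For $u\le K_0$ we have $|\mathcal L^*\omega|\lesssim|\nabla_v\omega|^2\asymp F^2/u^2$.

Let $\omega_1=b\ln K_0+2aK_0$. For $n$ large, set
$$G=\big(1+e^{n(\omega-\omega_1)}\big)^{-1/n},\qquad\vartheta=1-G^n.$$
The function $G$ is $\mathrm C^2$, also at $v=0$, and
$$\mathcal L^*G=-\vartheta G\,\Big(\mathcal L^*\omega+\big(n(1-\vartheta)-\vartheta\big)|\nabla_v\omega|^2\Big).$$
Since $\vartheta\le1/2$ for $u\le K_0$, we obtain
$$\mathcal L^*G\le-c\,\vartheta\,G\,F^2/u\quad\text{whenever }|v|^2/E\text{ is small}.\tag{4.6}$$
Moreover $1-G\le\vartheta$, $G\lesssim u^{-b}e^{-a\ell}$, and $\vartheta\ge c$ for $u\ge u_0$.

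With small constants $c_1,c_2\in(0,1/2)$, define
$$Q_1=\phi^j\,G\,\eta\Big(\frac{|v|^2}{c_1\phi}\Big)+\eta_0\,\big(P_j-\phi^j-c_2D_j\big).\tag{4.7}$$
Then $0\le Q_1\lesssim E^j$, and $Q_1\asymp E^j$ on $\mathcal T\cup\mathcal A$. Recall that $\mathcal L^*\phi^j=O(E^{j-1}u)$ on $\Omega$.

- On $\mathcal T$, $Q_1=P_j-c_2D_j+\phi^j(G-1)$. By (4.6), $\mathcal L^*(\phi^j(G-1))\le0$. Lemma 4.2 gives $\mathcal L^*Q_1\le-cE^{j-(\theta+\delta)/\alpha}$.
- On $\mathcal A$, the last term of (4.7) contributes at most $(Cc_2+o(1))E^jF^2$, and only where $u\le2u_0$. So $\mathcal L^*Q_1\le-cE^jF^2$.
- On $\mathcal F$, $u/E\lesssim c_1F^2/u$ on the support of $Q_1$. So (4.6) gives $\mathcal L^*Q_1\le-Q_1/E$, up to the terms in which the cut-off is differentiated.

These last terms are supported where $u\asymp1/\varepsilon$ and $\rho\asymp1$. There, $\ell\ge u\Lambda^2/(2|x|^2|v|^2)\gtrsim\lambda^2/\varepsilon$. They are bounded by
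$$C\,E^jG\,F^2/u\lesssim E^{k'-1}\varepsilon^{-b}e^{-c\lambda^2/\varepsilon}\lesssim E^{k'-1}\rho^2s^{-2b}.$$
Hence
$$\mathcal L^*Q_1\le-Q_1/E+C\,E^{k'-1}\rho^2s^{-2b}\quad\text{on }\mathcal F.\tag{4.8}$$

**Step 2.** *Diffusion of the angular momentum.* Let $\Gamma=E^{k'}s^{2-2b}/(2b-2)$. It is a function of $E$ and $\Lambda^2$, so $\mathsf T\Gamma=0$. We have
$$\Delta_v\Lambda^2=2(d-1)|x|^2,\qquad|\nabla_v\Lambda^2|^2=4|x|^2\Lambda^2,\qquad v\cdot\nabla_v\Lambda^2=2\Lambda^2.$$
The terms of $\mathsf L^*\Gamma$ containing a derivative with respect to $E$ are $O(E^{k'-1}s^{2-2b})$. Therefore
$$\mathcal L^*\Gamma=E^{k'-1}s^{-2b}\Big[-\rho^2\Big(d-1-2b\,\frac{\lambda^2}{s^2}\Big)+\nu\,\frac{\lambda^2E}{\langle v\rangle^2}+O(s^2)\Big].$$
Let $\eta_1=\eta(8|v|^2/E)$. Using $d-1-2b=\delta$ and (4.5), we get
$$\mathcal L^*\Gamma\le E^{k'-1}s^{-2b}\Big[-\delta\rho^2+\nu\,\eta_1\rho^2\frac{s^2}{s^2+y^2}+Cs^2\Big].$$

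To remove the middle term, which comes from friction, introduce
$$\Gamma_1=E^{k'}\varepsilon\,s^{1-2b}\big(M_1\eta_1\arctan(y/s)-y\big).$$
On the support of $\eta_1$ we have $\rho\asymp1$, $\varepsilon E\,\mathsf Ty\le-1/4$ and $|\varepsilon E\,\mathsf T\eta_1|\lesssim1$. For $M_1$ large, (4.5) gives
$$\mathsf T\Gamma_1\le E^{k'-1}s^{-2b}\Big[-\nu\,\eta_1\rho^2\frac{s^2}{s^2+y^2}-s+Cs\rho^2\Big].$$
For $i\le2$, we have $|\nabla_v^i\Gamma_1|\lesssim E^{k'-i/2}\varepsilon s^{1-2b}(1+\rho/s)^i$. Since $\varepsilon\le s^2$, it follows that
$$|\mathsf L^*\Gamma_1|\lesssim E^{k'-1}s^{-2b}\big[o(\rho^2+s)+\varepsilon E^{1/2}/|v|\big].$$
The last term in the bracket is $O(\rho^2/u)$ on $\Omega$ and $O(s^2)$ elsewhere.

We add these three estimates. On $\mathcal F$, for $K$ large and $s$ small, the resulting bracket is at most $-c(\rho^2+s)$. If $s$ is not small, it is bounded above. Thus $Q_2=(1-\eta_0)(\Gamma+\Gamma_1)$ satisfies
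$$\mathcal L^*Q_2\le E^{k'-1}\big(C-c\,s^{-2b}(\rho^2+s)\big)\quad\text{on }\mathcal F.\tag{4.9}$$

**Step 3.** *Conclusion for $d\ge2$.* Since $\Gamma_1=o(\Gamma)$, we have $|Q_2|\lesssim E^{k'}s^{2-2b}$ and $Q_2\ge-CE^{k'}$. On $\mathcal A$, $s^2\asymp\varepsilon$, so that $Q_2=O(\varepsilon^bE^j)$ and $\mathcal L^*Q_2=O(\varepsilon^bE^jF^2)$. By (4.8) and (4.9), $Q=Q_1+MQ_2$ has all the stated properties if $M$ is large.

**Step 4.** *The case $d=1$.* Take $Q=Q_1$ as in (4.7), now with
$$G=1+c_3F^{\nu+1}\int_0^{ev}\frac{\langle t\rangle^\nu}{\cosh(Ft/2)}\,\mathrm dt.$$
For $c_3$ small, $1/2\le G\le2$. With $G'$ denoting the derivative in $ev$, we have
$$(\mathsf L^*-\phi'\partial_v)\,G\le-\tfrac F2\,G',\qquad|G-1|+|x\,\partial_xG|\lesssim\min\{1,(F\langle v\rangle)^{\nu+1}\}.$$
Also $G'\asymp F(F\langle v\rangle)^\nu$ for $u\le K$. The bounds on $\mathcal T$ and $\mathcal A$ follow as in Step 1. On $\mathcal F$, the derivatives in $x$ and those of the cut-off contribute $O(E^{j-1}/\varepsilon)=O(E^{k'-1})$. Since $Q\lesssim E^{k'}$, the proof is complete. ∎

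#### 4.3.3. The Lyapunov function

**Proposition 4.4.** *Let $2/3<\alpha<1$. For every $d\ge1$, there is a Lyapunov function of polynomial growth. If $d\ge3$ and $\delta'>0$, it can be chosen of order $p\ge1+\zeta-\delta'$ and such that $\mathcal L^*m\le-c\,\mathsf N^{\xi-\delta'}$ for large $E$.*

*Proof.* Take $k=k_\star-\delta$, $k'=k-\delta$ and $m=m_k+Q$, so that $E^k\lesssim m\lesssim E^{\max\{j,k\}}$. On $\mathcal A$, for $\delta$ small,
$$E^jF^2\asymp E^{k-1-\delta}\varepsilon^{\delta-d}\gg E^{k-1}F^{-\delta}.$$
Hence (4.3) and Lemma 4.3 give
$$\mathcal L^*m\le-c\,m/E\le-c\,m^{1-1/k}\ \text{ outside }\mathcal T,\qquad\mathcal L^*m\le-c\,E^{j-(\theta+\delta)/\alpha}\ \text{ on }\mathcal T.$$
As $\delta\to0$ we have $\alpha j\to q$, and
$$q-\theta\ge q-(1-\alpha)(2+\gamma)=d\kappa+\tfrac32\alpha\gamma>0.$$
So $m$ is a Lyapunov function. If $d\ge3$, then $j>k$, and its order is $\min\{k,\alpha j/(\theta+\delta)\}$. Both remaining claims follow by taking $\delta$ small. ∎

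## 5. Excursions when $\alpha>2/3$

### 5.1. Orbits

**Proposition 5.1.** *Assume that $\alpha\ge1$, or that $2/3<\alpha<1$ and $d\ge3$. For every $k>k_\star$, the conclusion of Lemma 2.2 holds with $q'=\alpha k$, and $\mathrm X(\alpha k,\alpha)$ holds.*

*Proof.* If $\alpha\ge1$, apply Lemma 2.2 to the function $m_k$ of Proposition 4.1.

Otherwise, since $d\ge3$, we can choose $k'<k<j$ in Lemma 4.3. Let $w=m_k-Q$. For large $E$, it is negative on $\mathcal T\cup\mathcal A$, and $\mathcal L^*w\ge0$ on $\mathcal F$ by (4.3). We have $w\lesssim E^k$, and $w$ is unbounded from above by the last statement of Lemma 4.3. So Lemma 2.2 applies.

Finally, $\mathcal L^*E$ is bounded and $|\nabla_vE|^2\le2E$. By Doob's inequality, starting from $E=E_0$, the energy stays in $[E_0/2,2E_0]$ during a time $cE_0$ with probability at least $1/2$. ∎

### 5.2. Capture

**Proposition 5.2.** *If $2/3<\alpha<1$ and $d\ge3$, then $\mathrm X(q',\theta)$ holds for every $q'>q$.*

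*Proof.* Fix a small $\delta>0$. By Proposition 5.1, the level $E=R^\alpha$ is reached with probability $\gtrsim R^{-\alpha k_\star-\delta}$. We then bring the particle to $\{u\le K\}$, for a large constant $K$, in four steps linked by the strong Markov property. In each step, $E_0$ denotes the initial energy, and
$$\varepsilon_0=E_0^{-\kappa/\alpha},\qquad R_0=E_0^{1/\alpha},\qquad\Lambda_0=R_0E_0^{1/2}=\varepsilon_0E_0^2.$$
A step is skipped if its goal is already achieved.

**Step 1.** *Reaching $\lambda\le\varepsilon_0^{2\delta}$.* Let $g=\ln(E-E_0/2)-\ln\Lambda$. Let $v_\perp$ be the component of $v$ orthogonal to $x$, and set $\mathsf p=|v_\perp|\nabla_vg$. A direct computation gives
$$|v_\perp|^2\Delta_vg=2+(d-2)\,\mathsf p\cdot\frac{v_\perp}{|v_\perp|}-|\mathsf p|^2.$$
Since $\mathsf Tg=0$, for some $n>2$ depending only on $d$ and $\gamma$,
$$|v_\perp|^2\big(\mathcal L^*g+n|\nabla_vg|^2\big)\ge2-(d+\nu)|\mathsf p|+(n-1)|\mathsf p|^2\ge0.$$
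Hence $S=\big((E/E_0-1/2)_+\Lambda_0/\Lambda\big)^n$ satisfies $\mathcal L^*S\ge0$. Initially $S\gtrsim1$, and everywhere $S^{1/n}\le\lambda^{-1}(E/E_0)^{1/2-1/\alpha}$.

Stop the process when it leaves $\{\lambda>\varepsilon_0^{2\delta},\ E_0/2<E<\varepsilon_0^{-6\delta}E_0\}$. We have $S=o(1)$ on the two energy boundaries, and $S\lesssim\varepsilon_0^{-2n\delta}$ on the third one. The latter is therefore reached with probability $\gtrsim\varepsilon_0^{2n\delta}$. In terms of the new energy, $\lambda\le\varepsilon^\delta$.

In Steps 2–4, let $t_1=\varepsilon_0^\delta E_0$, and let $\mathcal G$ be the event that, for all $t\le t_1$,
$$|E(Z_t)-E_0|\le\varepsilon_0^{\delta/4}E_0\quad\text{and}\quad\Big|\int_0^tX\cdot\mathrm dW\Big|\le\varepsilon_0^{\delta/4}\Lambda_0.$$
By the exponential martingale inequality, $\mathcal G$ fails with a probability smaller than every power of $\varepsilon_0$. On $\mathcal G$, both $X\cdot V$ and its martingale part are $O(\Lambda_0)$. Its drift is
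$$\mathcal L^*(x\cdot v)=|v|^2-x\cdot\nabla\phi+O(|x|/\langle v\rangle).\tag{5.1}$$

**Step 2.** *From $\Lambda\le\varepsilon_0^\delta\Lambda_0$ to $\Lambda\le\varepsilon_0^{1/2}\Lambda_0$.* We have
$$\mathcal L^*\ln\Lambda\le(d-3)\,|x|^2/\Lambda^2,\qquad|\nabla_v\ln\Lambda|^2=|x|^2/\Lambda^2.$$
In the clock $A_t=\int_0^t|X|^2\Lambda^{-2}\mathrm ds$, the increment of $\ln\Lambda$ is thus bounded above by $Y_s=\sqrt2\,\widetilde W_s+(d-3)s$, where $\widetilde W$ is a Brownian motion.

Let $L=\frac12\ln(1/\varepsilon_0)$. The process $Y$ hits $-L$ before $1$ with probability $\gtrsim e^{-(d-3)L}/L$. It stays in $(-L,1)$ until time $L^4$ with probability $O(e^{-cL^2})$. So, with probability $\gtrsim\varepsilon_0^{(d-3)/2}/L$, the event $\mathcal G$ occurs and $Y$ hits $-L$ before $1$ and before time $L^4$.

Suppose that, on this event, the goal is not reached by time $t_1$. Then $A_{t_1}\le L^4$ and $\varepsilon_0^{1/2}\le\Lambda/\Lambda_0\le3\varepsilon_0^\delta$ on $[0,t_1]$. In particular $|X|/|V|\le|X|^2/\Lambda=o(E_0)$. Integrating (5.1) and using (4.5), we get $\int_0^{t_1}|X|^2\mathrm dt\gtrsim R_0^2t_1$. Hence $A_{t_1}\gtrsim\varepsilon_0^{-\delta}$, a contradiction.

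**Step 3.** *Reaching the outgoing branch of the orbit.* Fix a small $c_0>0$ and then a large $M$. Since $\mathcal L^*\Lambda^2\le2(d-1)|x|^2$, with probability at least $1/2$ the event $\mathcal G$ occurs and $\Lambda^2\le C_M\varepsilon_0\Lambda_0^2$ until time $M\varepsilon_0E_0$. We work on this event and assume that $u>K$ throughout, since otherwise the final goal is achieved.

By (5.1), the drift of $X\cdot V$ is at least $cE_0$ on $\{\phi\le c_0E_0\}$ and at most $-cE_0$ on $\{\phi\ge(1-c_0)E_0\}$. Each of these zones is thus left within a time $O(\varepsilon_0E_0)$. In the closed zone between them,
$$(X\cdot V)^2=|X|^2|V|^2-\Lambda^2\gtrsim\Lambda_0^2,$$
so this zone is crossed monotonically within a time $O(\varepsilon_0E_0)$. These constants do not depend on $M$.

For $M$ large, the particle therefore reaches $\phi=(1-c_0)E_0$ with $X\cdot V>0$. At that point,
$$|V|^2=(2c_0+o(1))E_0,\qquad u\asymp1/\varepsilon_0,\qquad\ell\le\frac{u\Lambda^2}{|X|^2|V|^2}\lesssim1.$$

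**Step 4.** *Reaching $u=K$.* Choose $a\in(1/2,1)$ and $b$ with $a(d-1)<b<(d-1)/2+\delta$. Let $U$ be twice the initial value of $u$, and
$$\mathcal D=\{K<u<U,\ E_0/2<E<2E_0\}.$$
On $\mathcal D$ we have $|v|^2/E\lesssim c_0$. If $c_0$ is small and $K$ is large, (4.4) gives $\mathcal L^*e^{-\omega}\ge0$. The function $u_1=u-\ell=Fe\cdot v$ satisfies
$$\mathcal L^*u_1=-F^2\big(1+O(1/K+c_0)\big),\qquad|\nabla_vu_1|^2=F^2,$$
so that $\mathcal L^*e^{au_1}\le0$. Consequently
$$S=u^{-b}e^{-a\ell}-U^{-b}e^{a(u_1-U)}$$
satisfies $\mathcal L^*S\ge0$ and $S\le1$ on $\mathcal D$. It vanishes for $u=U$, and initially $S\gtrsim\varepsilon_0^b$.

Because of the drift of $u_1$, the process leaves $\mathcal D$ within a time $C\varepsilon_0E_0<t_1$, except with probability $O(e^{-cU})$. On $\mathcal G$, it cannot do so through the energy boundaries. Optional stopping shows that $u=K$ is reached with probability $\gtrsim\varepsilon_0^b$.

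**Step 5.** *Conclusion.* During Steps 1–4, the energy stays between $cR^\alpha$ and $R^{\alpha+O(\delta)}$. The total probability is therefore at least
$$R^{-\alpha k_\star-\kappa\left(\frac{d-3}2+\frac{d-1}2\right)-O(\delta)}=R^{-q-O(\delta)}.$$
At the final point, $u\le K$ and $|x|\gtrsim R$. Lemma 2.4 applies with $r=2K/F(x)$ and $3K$ in place of $K$, since $r^3/|x|\asymp\varepsilon^2$. It keeps the particle in $\{\mathsf N\ge cR\}$ during a time $cR^\theta$, with a probability bounded below. ∎

## 6. Conclusion: proof of the main results

*Proof of Theorem 1.2.* The condition $\gamma>4-3\alpha$ is equivalent to $\sigma>2-\alpha$. If it holds, or if $\alpha>2/3$, Propositions 3.1, 4.1 and 4.4 provide a Lyapunov function of polynomial growth. Proposition 2.1 gives existence and convergence, and the other properties of $f_\star$ were recalled in Section 2.1.

Assume now that $\alpha<2/3$ and $\sigma\le2-\alpha$. By Proposition 3.2, $\mathrm X(\sigma,\sigma)$ holds. If $\pi$ existed, Lemma 2.3 would give $\pi(\mathsf N\ge R)\ge c$ for all large $R$, which is impossible. By the Feller property, any vague limit of time averages of $f$ is a finite subinvariant measure. Since mass is conserved, it is invariant, and hence it is zero. ∎

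*Proof of Theorem 1.3.* Let $\delta>0$ be small. Propositions 3.1, 4.1 and 4.4 provide a Lyapunov function $m$ of polynomial growth and of order $p\ge1+\zeta-\delta$, with $\mathcal L^*m\le-c\,\mathsf N^{\xi-\delta}$ outside a ball $B$. Proposition 2.1 and (2.3) give both upper bounds.

Let $g_n(z)=\mathbf P_z(\tau_B>n)$. Propositions 3.2, 5.1 and 5.2, together with Lemma 2.3, give
$$\pi(\mathsf N\ge R)\gtrsim R^{-\xi-\delta},\qquad\pi(g_n)\gtrsim n^{-\zeta-\delta}.$$
The first estimate completes the proof for the tail. Since $g_n\lesssim n^{-p}m$, (2.3) shows that $\iint f(t)\,g_n\lesssim(1+t)\,n^{-1-\zeta+\delta}$. With $n=\lceil t^{1/(1-3\delta)}\rceil$ and $t$ large, we obtain
$$\|f(t)-f_\star\|_{\mathrm L^1}\ge\iint\big(f_\star-f(t)\big)\,g_n\ge\tfrac12\,\pi(g_n)\gtrsim t^{-(\zeta+\delta)/(1-3\delta)}.\tag{6.1}$$
Letting $\delta\to0$ concludes the proof. ∎

*Proof of Corollary 1.4.* We interpolate as in [1]. Let $S_t$ be the semigroup of (1.1), and consider the operator $h\mapsto S_t(hf_\star)/f_\star-\pi(h)$. By Proposition 2.1, its norm from $\mathrm L^1(m\,\mathrm d\pi)$ to $\mathrm L^1(\mathrm d\pi)$ is $O(t^{1-p})$. By the maximum principle, its norm on $\mathrm L^\infty$ is at most $2$. The Riesz-Thorin theorem gives
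$$\|f(t)-f_\star\|^2_{\mathrm L^2(\mathrm d\mu_\star)}\lesssim t^{1-p}\,\|f_0\|^2_{\mathrm L^2(m\,\mathrm d\mu_\star)}.$$
Conversely, (6.1), the Cauchy-Schwarz inequality and $g_n^2\le g_n$ give $\|f(t)-f_\star\|^2_{\mathrm L^2(\mathrm d\mu_\star)}\ge\pi(g_n)/4$. ∎
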